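# Gyrotactic trapping of elongated phytoplankton in arbitrary laminar currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottom-heavy algae swimming upwards through a sheared current can be overturned and confined to thin layers. This *gyrotactic trapping* has an exact theory for spherical cells in the Kolmogorov flow. We show that the three-dimensional motion is integrable for every spheroidal shape and every steady horizontal current, even one that veers with depth. For spherical and prolate cells, a single attracting solution of a Riccati equation decides between trapping and migration. From it we derive the phase diagram of the Kolmogorov flow at any elongation, and a closed-form threshold for its helical version. Elongation does not always help a cell to escape. Moreover, some veering currents can trap arbitrarily fast elongated cells, which is impossible for spheres or in unidirectional currents.

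## I. Introduction

Many motile phytoplankton species reach the light by means of a passive torque, due to bottom heaviness, which turns them upwards. Velocity gradients compete with this torque, and the resulting motility is called gyrotaxis [1]. Where the shear is strong the cells tumble and stop rising. This effect was demonstrated in the laboratory [2] and is a candidate explanation for the thin layers of coastal waters [3].

The reference theory is due to Santamaria *et al.* [4] and is reviewed by Cencini *et al.* [5]. For spheres in the Kolmogorov flow they found two conserved quantities and three regimes, controlled by a swimming number $\Phi$ and a stability number $\Psi$. Cells migrate for $\Psi<1$, and some are trapped for $\Psi>1$. All are trapped when $\Phi<1/2$ and $\Psi>(1-4\Phi^2)^{-1/2}$.

Real cells and cell chains are often elongated. Elongation delays tumbling in uniform shear [6] and can speed up migration through turbulence [7]. Bearon and Durham [8] examined its effect on migration in simple model flows, and Li and Fang [9] studied layers of ellipsoids in time-dependent shear. (Of these two works we consulted only the abstracts.) Trapping by surface waves with a linear shear was analyzed with multiple scales in [10]. Conserved quantities for elongated swimmers are known in Poiseuille and Kolmogorov flows when gyrotaxis is absent [11–13]. To our knowledge, no integrals of motion or exact threshold for complete trapping have been given when elongation, gyrotaxis and nonuniform shear act together.

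Here we solve this problem, without restricting either the current or the swimming to a plane. Section II introduces the model. Section III establishes integrability and a trapping criterion for a generic current. Section IV deals with the Kolmogorov flow and Sect. V with veering currents. Conclusions are drawn in Sect. VI.

## II. Mathematical model

We consider a steady horizontal current $\mathbf u(Z)$ whose shear $\mathbf s=\mathbf u'$ is bounded and continuously differentiable. Lengths and velocities are measured in units of the flow scales $L$ and $U$. A cell with swimming speed $v_s$ and orientation time $B$ has $\Phi=v_s/U$ and $\Psi=BU/L$. Its position and swimming direction obey [1,5,14]

$$\dot{\mathbf x}=\mathbf u+\Phi\mathbf p,\qquad 
\dot{\mathbf p}=\frac{\hat{\mathbf z}-p_z\mathbf p}{2\Psi}+\frac12\boldsymbol\omega\times\mathbf p+\alpha\big[\hat S\mathbf p-(\mathbf p\cdot\hat S\mathbf p)\mathbf p\big]. \tag{1}$$

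Here $\boldsymbol\omega$ is the vorticity and $\hat S$ the rate of strain. The shape factor $\alpha$ is $0$ for spheres, positive for prolate cells and $1$ for thin rods. Rotational noise is neglected, and the fluid acceleration vanishes in these flows.

Let $\mathbf q=(p_x,p_y)$ and $\mu=(1+\alpha)/2$. The horizontal position decouples, and (1) becomes

$$\dot Z=\Phi p_z,\qquad \dot{\mathbf q}=p_z\mathbf V,\qquad \dot p_z=-\mathbf q\cdot\mathbf V, \tag{2}$$

$$\mathbf V=\mu\,\mathbf s-\alpha(\mathbf s\cdot\mathbf q)\,\mathbf q-\frac{\mathbf q}{2\Psi}. \tag{3}$$

We call a cell *trapped* if $Z(t)$ is bounded and *migrating* if $Z\to+\infty$. "Almost all" refers to the volume in $(Z,\mathbf p)$.

## III. Gyrotactic trapping in a generic current

### A. Conserved quantities

As in [4,11], we take the height as independent variable. The factor $p_z$ cancels for every shape, leaving

$$\Phi\,\mathbf q'=\mathbf V(\mathbf q,Z). \tag{4}$$

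This is a matrix Riccati equation, so it is linearized by the classical substitution $\mathbf q=\mathbf n/m$ [15]. With $\ell=2\Phi\Psi$, the vector $(\mathbf n,m)\in\mathbb R^3$ evolves with the matrix

$$\mathsf A(Z)=\frac{\mathsf X(\mathbf s)}{\Phi}-\frac{\mathsf E}{\ell},\qquad 
\mathsf X(\mathbf a)=\begin{pmatrix}0&\mu\,\mathbf a\\ \alpha\,\mathbf a^{T}&0\end{pmatrix},\qquad \mathsf E=\mathrm{diag}(1,1,0). \tag{5}$$

Let $\mathsf G'=\mathsf A\mathsf G$ with $\mathsf G(0)=\mathsf I$, and define $\mathbf N=\mathsf G(Z)^{-1}(\mathbf q,1)$. Since $(\mathbf V,0)=[\Phi\mathsf A-\alpha\,\mathbf s\cdot\mathbf q](\mathbf q,1)$, Eqs. (2) give

$$\dot{\mathbf N}=-\alpha\,p_z(\mathbf s\cdot\mathbf q)\,\mathbf N. \tag{6}$$

This holds also where $p_z=0$. Therefore *the direction of $\mathbf N$ is conserved, for any profile and any $\alpha\in[-1,1]$.* It provides two independent integrals for the three-dimensional system (2). For $\alpha=0$ the components of $\mathbf N$ are $e^{Z/\ell}\mathbf q-(2\Phi)^{-1}\int_0^Ze^{\zeta/\ell}\mathbf s\,d\zeta$ and $1$, which reproduces the invariants of [4].

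Each cell thus stays on one solution $\mathbf q(Z)$ of (4), however often it turns. Its height moves like a particle in a potential:

$$\ddot Z=-\tfrac12\Phi^2\big(|\mathbf q(Z)|^2\big)',\qquad \dot Z^2+\Phi^2|\mathbf q(Z)|^2=\Phi^2. \tag{7}$$

Let $(Z_-,Z_+)$ be the largest interval around the initial height on which $|\mathbf q|<1$. At a finite endpoint the cell is reflected if $\mathbf q(Z)$ crosses the unit circle transversally. Otherwise it tends to a fixed point along a separatrix.

The tangency points are the critical points of the map from the cylinder $|\mathbf q|=1$ to the direction of $\mathbf N$. By Sard's theorem, the separatrices therefore have zero volume. Almost all cells with $Z_\pm$ finite are periodic in $(Z,\mathbf p)$.

### B. Migrating and trapped cells

From now on $0\le\alpha<1$. The region $\mathcal D=\{\alpha|\mathbf q|^2<\mu\}$ contains the closed unit disk. We equip it with the metric

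$$d\sigma^2=\frac{|d\mathbf q|^2}{\mu(\mu-\alpha|\mathbf q|^2)}+\frac{\alpha(\mathbf q\cdot d\mathbf q)^2}{\mu(\mu-\alpha|\mathbf q|^2)^2}. \tag{8}$$

This is Euclidean for spheres. For $\alpha>0$ it is a multiple of the Klein metric of the hyperbolic plane, for which the linear maps preserving $\mu m^2-\alpha|\mathbf n|^2$ act as isometries [16].

With $\kappa=\sqrt{\alpha\mu}$, the distance from the origin is

$$h=\int_0^{|\mathbf q|}\frac{dr}{\mu-\alpha r^2}=\frac1\kappa\,\mathrm{artanh}\big(|\mathbf q|\sqrt{\alpha/\mu}\big).$$

For $\mathbf q\ne0$, Eq. (4) gives

$$\Phi h'=\mathbf s\cdot\frac{\mathbf q}{|\mathbf q|}-\frac{f(h)}{\Psi},\qquad 
f(h)=\frac{|\mathbf q|}{2(\mu-\alpha|\mathbf q|^2)}=\frac{\sinh 2\kappa h}{4\kappa}. \tag{9}$$

For spheres $h=2|\mathbf q|$ and $f=h/2$. The unit circle corresponds to a value $h=h_c$, at which

$$f(h_c)=\frac1{1-\alpha},\qquad \frac{f'(h_c)}{f(h_c)}=\frac{1+3\alpha}{2}. \tag{10}$$

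Define $\bar h$ by $f(\bar h)=\Psi\sup|\mathbf s|$. By (9), $h$ decreases whenever it exceeds $\bar h$, so solutions remain in $\mathcal D$ as $Z$ grows.

The two torques act very differently on the metric. The shear part $\mathsf X(\mathbf s)$ preserves $\mu m^2-\alpha|\mathbf n|^2$ and generates isometries (translations if $\alpha=0$). The gravitational part generates the maps $\mathbf q\to\lambda\mathbf q$ with $\lambda=e^{-\Delta Z/\ell}<1$, which multiply (8) by at most $\lambda^2$. The Lie derivatives of the metric along the two parts add. Hence any two solutions satisfy

$$\mathrm{dist}(\mathbf q_1,\mathbf q_2)\big|_Z\le e^{-(Z-Z_0)/\ell}\,\mathrm{dist}(\mathbf q_1,\mathbf q_2)\big|_{Z_0},\qquad Z\ge Z_0. \tag{11}$$

This is in the spirit of Birkhoff's contraction of projective metrics [17].

Consider the solutions with $\mathbf q(Z_0)=0$. They have $h\le\bar h$, so by (11) they converge as $Z_0\to-\infty$ to a solution $\mathbf q_*(Z)$. Again by (11), $\mathbf q_*$ attracts all solutions in $\mathcal D$ and is the only one with $h$ bounded as $Z\to-\infty$. It therefore inherits the symmetries of the current. Moreover, every cell not on $\mathbf q_*$ has finite $Z_-$.

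The fate of the population depends on two numbers,

$$\Psi_0=\frac{1}{(1-\alpha)\sup|\mathbf s|},\qquad r_*=\limsup_{Z\to+\infty}|\mathbf q_*(Z)|. \tag{12}$$

The first is the familiar local tumbling threshold, while the second is nonlocal. Leaving aside the borderline $r_*=1$, there are three regimes.

1. *Migration.* If $\Psi\le\Psi_0$, almost all cells migrate.
2. *Partial trapping.* If $\Psi>\Psi_0$ and $r_*<1$, there are open sets of both trapped and migrating cells.
3. *Complete trapping.* If $r_*>1$, no cell migrates and almost all are periodic.

In the first case, (9) and (10) give $\Phi h'\le[f(h_c)-f(h)]/\Psi$. Thus $h<h_c$ persists upwards and $Z_+=\infty$. Almost every descending cell is reflected at $Z_-$ and then migrates.

If $\Psi>\Psi_0$, there are heights where $|\mathbf s|>f(h_c)/\Psi$. There, solutions with $\mathbf q$ close to $\mathbf s/|\mathbf s|$ leave the unit disk transversally. This yields an open set with $Z_+<\infty$, whose cells are trapped if they are not on $\mathbf q_*$. If also $r_*<1$, Eq. (11) shows that a rising cell, high enough and close enough to $\mathbf q_*$, never turns.

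Finally, if $r_*>1$, Eq. (11) forces every solution out of the unit disk, so $Z_+<\infty$ for every cell.

In a periodic current $r_*=\max|\mathbf q_*|$, and for $r_*>1$ all cells without exception are trapped. For $r_*<1$, Eqs. (7) and (11) show that all migrating cells share the mean vertical speed $\Phi/\langle(1-|\mathbf q_*|^2)^{-1/2}\rangle$. The brackets denote the average over a period in $Z$.

For spheres Eq. (4) is linear, and

$$\mathbf q_*=\frac{\mathbf u-\bar{\mathbf u}}{2\Phi},\qquad \bar{\mathbf u}(Z)=\frac1\ell\int_0^\infty e^{-\zeta/\ell}\,\mathbf u(Z-\zeta)\,d\zeta. \tag{13}$$

In physical units, a sphere arriving from far below stops rising where the current first differs by $2v_s$ from its exponential average over the underlying depth $2Bv_s$.

## IV. Gyrotactic trapping of elongated cells in Kolmogorov flow

### A. The phase diagram

We choose the origin so that $\mathbf s=(\cos Z,0)$, and hence $\Psi_0=1/(1-\alpha)$. We shall prove that *complete trapping occurs exactly when $\Phi<\Phi_c$ and $\Psi>\Psi_c$* (apart from the borderline $\Psi=\Psi_c$), where

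$$\Phi_c(\alpha)=\frac1{h_c}=\frac{\sqrt{\alpha(1+\alpha)/2}}{\mathrm{artanh}\sqrt{2\alpha/(1+\alpha)}}. \tag{14}$$

The threshold $\Psi_c(\Phi,\alpha)$ is the unique root of Eq. (25) below. It increases from $\Psi_0$ to infinity as $\Phi$ goes from $0$ to $\Phi_c$, and it obeys

$$\frac{\Psi_0}{\sqrt{1-4\Phi^2/(1+3\alpha)^2}}\;\le\;\Psi_c\;\le\;\frac{\Psi_0}{\sqrt{1-\Phi^2/\Phi_c^2}}. \tag{15}$$

Trapping is partial for $\Psi_0<\Psi<\Psi_c$, and for all $\Psi>\Psi_0$ when $\Phi\ge\Phi_c$.

At $\alpha=0$ the two bounds coincide and give the result of [4]. The value (14) is also the speed at which the invariant of non-gyrotactic swimmers [12,13] first allows them to cross the flow. What is new is that it is the exact limit of the trapping region at finite $\Psi$.

### B. Amplitude of the attracting solution

By symmetry, $\mathbf q_*$ lies along $x$ and changes sign under $Z\to Z+\pi$. We let $h$ carry the sign of $q_x$ and set $M=\max h$, so that $r_*>1$ means $M>h_c$. With $H=\Phi h$ and $F(H)=f(H/\Phi)/\Psi$, Eq. (9) reads

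$$H'=\cos Z-F(H),\qquad H(Z+\pi)=-H(Z). \tag{16}$$

The function $F$ is odd, and $F'$ is positive and nondecreasing in $|H|$. Differentiating (16) gives

$$(wH')'=-w\sin Z,\qquad w(Z)=\exp\int_0^ZF'(H)\,d\zeta. \tag{17}$$

Thus $wH'$ strictly decreases on $[0,\pi]$, while $H'(\pi)=-H'(0)$. It follows that $H'$ has exactly one zero $Z_M$ in $(0,\pi)$. So $H$ rises on $(Z_M-\pi,Z_M)$ to its maximum $H_M=\Phi M$, and falls on $(Z_M,Z_M+\pi)$. At the maximum $\cos Z_M=f(M)/\Psi$, so that $Z_M<\pi/2$.

We compare the two branches level by level, as in symmetrization arguments. For $0\le\eta<H_M$, let $a(\eta)<Z_M<b(\eta)$ be the heights on these branches where $H=\eta$. Write $c=(a+b)/2$ and $\delta=(b-a)/2$. The absolute slopes of $H$ at the two heights are

$$P=\cos a-F(\eta)=\Big(\frac{da}{d\eta}\Big)^{-1}>0,\qquad Q=F(\eta)-\cos b=-\Big(\frac{db}{d\eta}\Big)^{-1}>0. \tag{18}$$

Since $b(0)=a(0)+\pi$, the half-width $\delta$ decreases from $\pi/2$ to $0$. From $P+Q=2\sin c\sin\delta>0$ and continuity we have $0<c<\pi$. From $\cos a>0$ we have $a>-\pi/2$.

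First,

$$-\frac{d\eta}{d\delta}=\frac{2PQ}{P+Q}\le\frac{P+Q}2=\sin c\,\sin\delta .$$

Integration over $\delta$ gives $H_M<1$. The inequality is strict because $c\to Z_M<\pi/2$ at the top.

Next, (18) implies

$$\frac{d(P^2-Q^2)}{d\eta}=2(P+Q)\big[\cot c-F'(\eta)\big],\qquad \frac{dc}{d\eta}=\frac{Q-P}{2PQ}. \tag{19}$$

The difference $P^2-Q^2$ vanishes at $\eta=0$ and at $\eta=H_M$. Suppose it were negative on a maximal interval. The square bracket would be nonpositive at the left end. It would then strictly decrease, because $c$ increases and $F'$ does not decrease. The difference could never return to zero, a contradiction. Hence $P\ge Q$ at all levels.

This has two consequences. The bracket cannot be positive at the top, so $\cot Z_M\le F'(H_M)$. Also, integrating (16) over the rising branch and using antiperiodicity,

$$2H_M=2\sin Z_M-\int_0^{H_M}F(\eta)\Big(\frac1P-\frac1Q\Big)d\eta\ \ge\ 2\sin Z_M .$$

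With $\cos Z_M=f(M)/\Psi$, these results combine into

$$\Phi\,\frac{f(M)}{f'(M)}\le\sin Z_M\le\Phi M<1. \tag{20}$$

### C. Dependence on swimming and stability numbers

We now show that $M$ strictly decreases with $\Phi$ and strictly increases with $\Psi$.

The condition $h(0)+h(\pi)=0$ is nondegenerate, because $\partial h(\pi)/\partial h(0)>0$ along solutions. So $h$ depends smoothly on the parameters. Its derivative $g$ with respect to a parameter is antiperiodic and solves $g'+F'(H)g=j$. Here $j=-h'/\Phi$ for the parameter $\Phi$, and $j=F(H)/(\Phi\Psi)$ for $\Psi$. The derivative of $M$ is $g(Z_M)$, and

$$\big[w(Z_M)+w(Z_M-\pi)\big]\,g(Z_M)=\int_{Z_M-\pi}^{Z_M}w\,j\,dZ. \tag{21}$$

Since $h'>0$ on this interval, $\partial_\Phi M<0$.

For $\Psi$ the integrand changes sign, and more work is needed. Define

$$T_+=\frac1{w(a)}\int_a^{Z_M}w\,dZ,\qquad T_-=\frac1{w(b)}\int_{Z_M}^{b}w\,dZ.$$

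The ratio $w(Z+\pi)/w(Z)$ is constant. Slicing $F(H)$ by levels therefore gives

$$\int_{Z_M-\pi}^{Z_M}wF(H)\,dZ=\int_0^{H_M}F'(\eta)\big[w(a)T_+-w(b-\pi)T_-\big]d\eta. \tag{22}$$

For $\eta>0$ we have $a>b-\pi$ and hence $w(a)>w(b-\pi)$. It is thus enough to prove $T_+\ge T_-$.

Let $\theta=\arccos F(\eta)\in(Z_M,\pi/2]$, and set $t_+=\theta-a$ and $t_-=b-\theta$. Both are positive by (18). Since $F(H)\ge F(\eta)$ on $[a,b]$, integrating (16) over this interval gives $\cos c\,\sin\delta\ge\delta\cos\theta$. Hence $c\le\theta$, that is, $t_+\ge t_-$.

The ratios $P/t_+$ and $Q/t_-$ are the averages of $\sin Z$ over $[a,\theta]$ and $[\theta,b]$. The sine increases on $[a,\theta]$. So $P/t_+$ is at most the average over $[\theta-t_-,\theta]$, which is at most $\sin\theta$. Consequently

$$\frac P{t_+}+\frac Q{t_-}\le2\sin\theta\,\frac{\sin t_-}{t_-}\le2\sin\theta .$$

By the inequality between arithmetic and harmonic means,

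$$\frac{t_+}{P}\ge\frac1{\sin\theta},\qquad \frac{t_+}{P}+\frac{t_-}{Q}\ge\frac2{\sin\theta}. \tag{23}$$

The differences $e_\pm=T_\pm-t_\pm$ vanish at $\eta=H_M$. We have $dT_+/da=-1-F'T_+$, $dT_-/db=1-F'T_-$ and $d\theta/d\eta=-F'/\sin\theta$. Therefore

$$\frac{de_+}{d\eta}=-F'\Big(\frac{T_+}{P}-\frac1{\sin\theta}\Big),\qquad \frac{de_-}{d\eta}=F'\Big(\frac{T_-}{Q}-\frac1{\sin\theta}\Big). \tag{24}$$

We apply Gronwall's inequality downwards from $H_M$. This is legitimate because $d\eta/P=da$ and $d\eta/Q=-db$ are integrable. The first inequality in (23) gives $de_+/d\eta\le-F'e_+/P$, whence $e_+\ge0$. The second then gives

$$\frac{d(e_+-e_-)}{d\eta}\le-F'\Big(\frac{e_+}P+\frac{e_-}Q\Big)\le\frac{F'}{Q}\,(e_+-e_-),$$

whence $e_+\ge e_-$. Thus $T_+-T_-\ge t_+-t_-\ge0$, and $\partial_\Psi M>0$.

### D. The trapping threshold

As $\Psi\to0$, the relation $f(M)=\Psi\cos Z_M$ gives $M\to0$. As $\Psi\to\infty$, we have $\cos Z_M\le f(1/\Phi)/\Psi\to0$, and (20) gives $M\to1/\Phi$.

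The equation $M=h_c$ therefore has exactly one root $\Psi_c$ if $\Phi<1/h_c$. Otherwise $M<h_c$ for all $\Psi$. This proves (14). The root increases with $\Phi$ because $\partial_\Phi M<0$. It diverges at $\Phi_c$ because $\Phi M<1$ for every finite $\Psi$. At the threshold $\cos Z_M=\Psi_0/\Psi_c$, and inserting (10) in (20) yields (15).

At the threshold, $\mathbf q_*$ joins the fixed points $q_x=1$ at $Z_M$ and $q_x=-1$ at $Z_M+\pi$. In terms of the conserved quantities,

$$\mathsf G(Z_M)^{-1}(1,0,1)\ \parallel\ \mathsf G(Z_M+\pi)^{-1}(-1,0,1),\qquad Z_M=\arccos(\Psi_0/\Psi). \tag{25}$$

Conversely, (25) produces an antiperiodic solution, necessarily $\mathbf q_*$, with $h=h_c$ and $h'=0$ at $Z_M$. So $\Psi_c$ is its only root above $\Psi_0$.

The lower bound in (15) is sharp for slow swimmers. Indeed, (17) gives $\int_{Z_M-\pi}^{Z_M}w\sin Z\,dZ=0$, and we put $Z=Z_M-\Phi\xi$. On the threshold, (15) shows that $\Psi\to\Psi_0$ and that $Z_M/\Phi$ stays bounded as $\Phi\to0$. The equation $\Phi h''+f'h'/\Psi=-\sin Z$, with $f'\ge1/2$, gives $|h'|\le2\Psi$. Hence $w(Z)/w(Z_M)$ tends to $e^{-\xi f'(h_c)/\Psi_0}$ and is bounded by $e^{-\xi/(2\Psi)}$. By dominated convergence $Z_M/\Phi\to\Psi_0/f'(h_c)=2/(1+3\alpha)$, so that

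$$\Psi_c=\frac1{1-\alpha}\Big[1+\frac{2\Phi^2}{(1+3\alpha)^2}+o(\Phi^2)\Big]. \tag{26}$$

Elongation thus protects slow swimmers, but it can penalize faster ones. The critical speed vanishes as $\alpha\to1$, yet for small $\alpha$ it grows as $\Phi_c=\frac12(1+\alpha/3+\dots)$. For aspect ratio 2 ($\alpha=3/5$),

$$\Phi_c=\frac{2\sqrt3}{5\ln(2+\sqrt3)}\approx0.526 .$$

For $1/2\le\Phi<\Phi_c$, such cells are completely trapped at large $\Psi$, whereas spheres never are.

## V. Effects of veering

### A. The helical Kolmogorov flow

For $\mathbf u=(\sin Z,-\cos Z)$ the shear has unit modulus and rotates uniformly with height. By symmetry, $\mathbf q_*$ has constant modulus $r_*$ and makes a constant angle $\varphi$ with $\mathbf s$. The radial and azimuthal components of (4) are $\cos\varphi=f/\Psi$ and $\sin\varphi=-\Phi r_*/\mu$. Therefore

$$\Big[\frac{r_*}{2\Psi(\mu-\alpha r_*^2)}\Big]^2+\Big[\frac{\Phi r_*}{\mu}\Big]^2=1 .$$

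The left side increases with $r_*$ in $\mathcal D$. Hence $r_*>1$ exactly when

$$\Phi<\frac{1+\alpha}2,\qquad \Psi>\frac{1}{(1-\alpha)\sqrt{1-4\Phi^2/(1+\alpha)^2}}. \tag{27}$$

The formula for spheres thus extends in closed form to all prolate shapes. The critical speed now tends to $1$ for slender cells, instead of vanishing as in (14).

### B. Trapping of fast swimmers

Let $\Delta u=\sup|\mathbf u(Z_1)-\mathbf u(Z_2)|$. *For spheres in any current, and for prolate cells in any unidirectional current, complete trapping is impossible at every $\Psi$ if*

$$\Phi>\Phi_c(\alpha)\,\Delta u. \tag{28}$$

For spheres this follows from (13). In a unidirectional current take $h$ signed and set $k=u-\Phi h$. Then $k'=f(h)/\Psi$ has the sign of $u-k$. Starting from $h(Z_0)=0$, the variable $k$ never leaves the range of $u$. Letting $Z_0\to-\infty$ gives $|h|\le\Delta u/\Phi<h_c$ on $\mathbf q_*$.

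The constant in (28) is optimal. Let $u$ alternate between two values across thin, widely spaced layers. Between layers $h$ decays towards zero. Across a layer $k$ changes by an amount of the order of its thickness, so $|h|$ comes arbitrarily close to $\Delta u/\Phi$.

No condition like (28) holds when the cell is elongated and the current veers. Take $\alpha>0$ and a $2\pi$-periodic current with zero mean helicity, $\langle u_xu_y'-u_yu_x'\rangle=0$. Assume that

$$\mathbf s_{\rm eff}=\frac{\alpha(1+\alpha)}{4}\,\big\langle|\mathbf u|^2\,\mathbf u'\big\rangle\ne0. \tag{29}$$

Set $\Psi=\psi\Phi^2$ with $\psi$ fixed. *For all sufficiently large $\Phi$, every cell is trapped if $\psi>\psi_c$, while an open set of cells migrates if $\psi<\psi_c$, where*

$$\psi_c=\frac1{(1-\alpha)\,|\mathbf s_{\rm eff}|}. \tag{30}$$

For example, $\mathbf u=(\cos Z,\sin2Z)$ has zero mean helicity and $\langle|\mathbf u|^2\mathbf u'\rangle=(0,1/2)$. It gives $\psi_c=8/[\alpha(1-\alpha^2)]$.

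The origin of the effect is that hyperbolic translations in different directions do not commute. To derive (30), set $\mathsf Y=\mathsf X(\mathbf u)/\Phi$ and $(\mathbf n,m)=e^{\mathsf Y}\mathbf v$. Expanding the exponentials, with $\ell=2\psi\Phi^3$, we get

$$\mathbf v'=\Big(-\tfrac12[\mathsf Y,\mathsf Y']+\tfrac13\big[\mathsf Y,[\mathsf Y,\mathsf Y']\big]-\frac{\mathsf E}{2\psi\Phi^3}+O(\Phi^{-4})\Big)\mathbf v. \tag{31}$$

From (5), the only nonzero block of $[\mathsf X(\mathbf u),\mathsf X(\mathbf u')]$ is $\kappa^2(\mathbf u\mathbf u'^T-\mathbf u'\mathbf u^T)$. Its average vanishes with the helicity. Similarly,

$$\big[\mathsf X(\mathbf u),[\mathsf X(\mathbf u),\mathsf X(\mathbf u')]\big]=\kappa^2\,\mathsf X\big(|\mathbf u|^2\mathbf u'-(\mathbf u\cdot\mathbf u')\mathbf u\big).$$

Integration by parts gives $\langle(\mathbf u\cdot\mathbf u')\mathbf u\rangle=-\frac12\langle|\mathbf u|^2\mathbf u'\rangle$. So the second term of (31) has average $\mathsf X(\mathbf s_{\rm eff})/\Phi^3$.

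The whole coefficient in (31) is $O(\Phi^{-2})$, so its iterated integrals over one period are $O(\Phi^{-4})$. Conjugating back by $e^{\mathsf Y(0)}=\mathsf I+O(\Phi^{-1})$, we find

$$\mathsf G(2\pi)=\mathsf I+\frac{2\pi}{\Phi^3}\Big[\mathsf X(\mathbf s_{\rm eff})-\frac{\mathsf E}{2\psi}+O(\Phi^{-1})\Big]. \tag{32}$$

By periodicity, $(\mathbf q_*(0),1)$ is an eigenvector of $\mathsf G(2\pi)$, and $\mathbf q_*(0)$ lies in the bounded disk $\mathcal D$. Any limit point $\mathbf q$ as $\Phi\to\infty$ thus solves

$$\mu\,\mathbf s_{\rm eff}-\alpha(\mathbf s_{\rm eff}\cdot\mathbf q)\,\mathbf q-\frac{\mathbf q}{2\psi}=0.$$

Such a $\mathbf q$ is parallel to $\mathbf s_{\rm eff}$, and its component solves a quadratic equation. The two roots have product $-\mu/\alpha$ and negative sum, so only the positive one lies in the closure of $\mathcal D$. That root satisfies $f=\psi|\mathbf s_{\rm eff}|$, and by (10) it exceeds $1$ exactly when $\psi>\psi_c$. Finally, (4) gives $\mathbf q_*(Z)-\mathbf q_*(0)=O(\Phi^{-1})$ over a period. Hence $r_*$ tends to this root, and the claim follows from Sect. III B.

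This limit involves shear on scales too fine for typical algae. Its significance is structural: within the standard model, veering and elongation together remove the critical speed.

## VI. Conclusions and perspectives

The integrability of gyrotactic swimming requires neither a spherical cell nor a sinusoidal or unidirectional current. It follows from the Riccati structure of the orientation dynamics along the vertical. For spherical and prolate cells, shear acts by isometries and gravity by contraction, so a single solution determines whether any cell can migrate. This leads to the Kolmogorov phase diagram (14), (15) and (25), the helical threshold (27), and the contrasting results (28) and (30) for fast swimmers.

Some questions remain open. For elongated cells in the ordinary Kolmogorov flow, $\Psi_c$ is characterized exactly and bounded explicitly, but we have no elementary formula for it. Oblate cells are integrable too, but the contraction (11) is not available for them and their phase diagram is not derived here. Noise and turbulence make the layers transient [4,5] and lie outside this analysis. The conserved quantities (6) are natural slow variables for computing layer lifetimes when such perturbations are weak.
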